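\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{conj}{Non-freeness Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Ozaki's non-freeness conjecture]{Ozaki's non-freeness conjecture and\\ the splitting of $p$-adic primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

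\begin{abstract}
Ozaki conjectured that the Galois group of the maximal unramified pro-$p$ extension of the cyclotomic $\Z_p$-extension of a number field $k$ is never a non-abelian free pro-$p$ group. We prove, for every $k$ and every $p$, that in a counterexample all primes above $p$ would have to split completely in this extension. This proves the conjecture unconditionally when $p$ splits completely in $k$ and $k$ is not totally real, and also when $k$ contains a CM field in which some prime above $p$ is split over the real subfield. We also prove it for $p=2$ and all imaginary quadratic fields. The main theorem allows tame ramification and Demu\v{s}kin groups. For totally real fields it reduces Itoh's tame version of the problem to the unramified one.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $k$ a number field, and $k_\infty=\bigcup k_n$ its cyclotomic $\Z_p$-extension. Throughout, $S$ is a finite set of prime numbers with $p\notin S$. Let $\cL_S(k_\infty)$ be the maximal pro-$p$ extension of $k_\infty$ unramified outside $S$, and put $\cX_S(k_\infty)=\Gal(\cL_S(k_\infty)/k_\infty)$. We omit $S$ when it is empty. The abelianization $X(k_\infty)$ of $\cX(k_\infty)$ is the classical Iwasawa module. The following conjecture is due to Ozaki; see \cite[\S4]{F22} and \cite[Conjecture A]{I}.

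\begin{conj}
For every $k$ and $p$, the group $\cX(k_\infty)$ is not a non-abelian free pro-$p$ group.
\end{conj}

Itoh \cite[Question B]{I} asked the same question for $\cX_S(k_\infty)$. He also considered whether these groups can be Demu\v{s}kin groups, as their analogues for projective curves are.

\subsection*{Previous results}
When $p$ splits completely in $k$, Fujii \cite{F11} deduced the conjecture from Greenberg's generalized conjecture, and even from a weak form of it. This gives the conjecture where those hypotheses have been verified. The known cases include imaginary quadratic fields of class number prime to $p$ \cite{Mi}, other fields of class number prime to $p$ under additional conditions \cite{F17,Y1}, and the fields treated in \cite{F22,Mu}. Most recently, Yanagisawa \cite{Y2} deduced it from two other open conjectures for CM fields of degree greater than $2$ in which an odd prime $p$ splits completely. It has remained open even for imaginary quadratic fields in which $p$ splits.

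For imaginary quadratic fields in which an odd prime $p$ does not split, there are sufficient conditions due to Ozaki \cite[Proposition 5]{O} and Itoh \cite{I}. For $p=2$, Itoh reports that Ozaki announced the conjecture for most imaginary quadratic fields. Sharifi \cite{Sh} showed that $\cX(k_\infty)$ is abelian for $k=\Q(\mu_p)$ and $p<1000$. Validire \cite{V} gave non-freeness criteria for the largest quotient of $\cX(k_\infty)$ in which the primes above $p$ split completely.

For $S\ne\emptyset$, non-freeness is known for $k=\Q$ and odd $p$ \cite{FI}, and for certain quadratic fields and special sets $S$ \cite{FI,I}. For totally real $k$, Itoh \cite{I} deduced it from Greenberg's conjecture for \emph{all} totally real fields.

\subsection*{New results}
For brevity, call a pro-$p$ group \emph{hyperbolic} if it is free of finite rank at least $2$, or Demu\v{s}kin of rank at least $3$. If $\cX_S(k_\infty)$ is free, its rank is automatically finite, because its abelianization is a finitely generated torsion Iwasawa module without $p$-torsion.

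\begin{main}\label{A}
Let $k$ be any number field and $p$ any prime. Let $M/k$ be a Galois extension with $k_\infty\subset M\subset\cL_S(k_\infty)$ such that $\Gal(M/k_\infty)$ is hyperbolic.
\begin{enumerate}
\item Every prime above $p$ splits completely in $M/k_\infty$.
\item If $k$ is totally real, then $M/k_\infty$ is unramified everywhere.
\end{enumerate}
\end{main}

So a single non-trivial Frobenius element above $p$, however deep in the group, rules out non-abelian freeness. The conjectures of Greenberg, Leopoldt and Gross--Kuz'min are not assumed, nor is the vanishing of $\mu$. Part (1) fails for the free group of rank one, as the $\Z_p^2$-extension of an imaginary quadratic field in which $p$ splits shows.

\begin{main}\label{B}
Let $p$ and $S$ be arbitrary. In each of the following cases, $\cX_S(k_\infty)$ is neither a non-abelian free pro-$p$ group nor a Demu\v{s}kin group of rank at least $3$.
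\begin{enumerate}
\item[(a)] Some subfield of $k$ has more primes above $p$ than archimedean places. This holds if $p$ splits completely in $k$ and $k$ is not totally real.
\item[(b)] $k$ contains a CM field $F$ such that some prime of $F^+$ above $p$ splits in $F$.
\item[(c)] $k$ is totally real and the Iwasawa $\lambda$-invariant of $k_\infty/k$ is at most $1$.
\item[(d)] Some number field $K$ with $k\subset K\subset\cL_S(k_\infty)$ has a prime above $p$ which is totally ramified in $K_\infty$ and whose ideal class has order divisible by $p$.
\end{enumerate}
\end{main}

Case (a) removes the hypothesis from Fujii's theorem for all fields that are not totally real. By (b), for every $p$ there is an imaginary quadratic field such that the conjecture holds for \emph{every} number field containing it. For example, it holds whenever $\sqrt{-1}\in k$ and $p\equiv1\pmod 4$. Case (c) answers Itoh's question for all $S$ as soon as Greenberg's conjecture holds for $k$ itself, and it contains \cite[Theorem 1.4.2]{I}. Case (d) extends Itoh's criterion for $p=3$ \cite[Theorem 1.2.2]{I} to all $k$ and $p$. Theorem~\ref{A} also removes the hypothesis on the $p$-adic $L$-function from Ozaki's non-freeness criterion.

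\begin{main}\label{C}
The Non-freeness Conjecture holds for $p=2$ and every imaginary quadratic field.
\end{main}

We do not prove the conjecture in full. What remains is the case in which all primes above $p$ split completely in the whole tower $\cL(k_\infty)/k_\infty$. In particular, for an imaginary quadratic field and an odd non-split prime dividing the class number, we obtain only a criterion.

\subsection*{Method}
Suppose that $\Phi=\Gal(M/k_\infty)$ contains a non-trivial Frobenius element. After shrinking $\Phi$, we find a $\Z_p$-extension of $k_\infty$ in $M$ in whose layers the Frobenius elements generate more and more homology. We arrange that this $\Z_p$-extension has infinitely many conjugates over $k$. Its characters then induce Artin representations $\sigma_n$ that occur in unramified Iwasawa modules. Each occurrence forces a matrix of $p$-adic logarithms of units to be degenerate. These matrices have a bounded number of columns, because $k_\infty$ has finitely many primes above $p$, and an unbounded number of rows. This contradicts the theorem of Waldschmidt and Roy.

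The use of decomposition groups as an obstruction to freeness comes from \cite{O,I}, and $\Z_p$-extensions inside $M/k_\infty$ are used in \cite{I}. Applying the transcendence theorem one representation at a time goes back to Laurent \cite{L} and Roy \cite{R}. Proposition~\ref{mult} is a variant of Maksoud's bound for the Gross defect \cite{Ma}. Kummer theory and $p$-adic logarithms were applied to tame Iwasawa modules in \cite{IMO,I}.

\subsection*{Notation}
Put $C=\Qb_p$ and fix an embedding $\Qb\subset C$. We write $G_F$ for the absolute Galois group of $F$, $\kappa$ for the $p$-adic cyclotomic character, $E_F$ for the units and $E_{F,S}$ for the $S$-units. Subgroups of profinite groups are closed and homomorphisms are continuous. Homomorphisms and cohomology with coefficients in $C$ are obtained from those over $\Q_p$ by extension of scalars. An \emph{Artin representation} is one with finite image; we realize it over $\Qb$ or $C$ as convenient. For an Artin representation $\rho$ of $G_\Q$, let $d^+(\rho)$ be the dimension of the subspace fixed by a complex conjugation.

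\section{Group theory}

Let $\Phi$ be a hyperbolic pro-$p$ group, and write $d(\cdot)$ for the minimal number of generators. We use the following standard facts \cite[Chapter III]{NSW}. The group $\Phi$ is torsion-free and has a presentation with $d(\Phi)$ generators and at most one relation. Every open subgroup $U$ is hyperbolic, and
\[
d(U)-\epsilon=[\Phi:U]\,(d(\Phi)-\epsilon),
\]
where $\epsilon=1$ in the free case and $\epsilon=2$ in the Demu\v{s}kin case. Put $V(U)=U^{\ab}\otimes_{\Z_p}C$. It follows that
\begin{equation}\label{growth}
d(U)\ge\dim V(U)>[\Phi:U].
\end{equation}
If $U'\subset U$ are open, then $V(U')\to V(U)$ is surjective.

Let $\Phi_0=\Phi$ and $\Phi_{n+1}=\Phi_n^p[\Phi_n,\Phi_n]$. These open characteristic subgroups form a basis of neighbourhoods of $1$, and $g^{p^n}\in\Phi_n$ for all $g\in\Phi$.

\begin{lem}\label{conjugates}
Let $1\ne g\in\Phi$ and $t\ge1$. For all large $n$, there are $t$ conjugates of $g^{p^n}$ that are linearly independent in $V(\Phi_n)$.
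\end{lem}

\begin{proof}
It suffices to find an open subgroup $U$ containing $t$ conjugates of some $g^{p^a}$ that are independent in $V(U)$. Indeed, their $p^{n-a}$-th powers are then independent in $V(\Phi_n)$ whenever $n\ge a$ and $\Phi_n\subset U$. We may therefore pass to an open subgroup and a power of $g$, and assume $d(\Phi)>t$.

Let $N$ be the normal closure of $g$. We claim that $d(N)>t$. This is clear if $N$ is open. Otherwise both $N$ and $\Phi/N$ are infinite. If $N$ were finitely generated, Schreier's inequality would give
\[
d(\Phi_n)\le d(N)\,[N:N\cap\Phi_n]+d(\Phi)\,[\Phi:N\Phi_n].
\]
The two indices tend to infinity and their product is $[\Phi:\Phi_n]$. This contradicts \eqref{growth} and proves the claim.

Hence $t+1$ conjugates of $g$ are independent in $N/N^p[N,N]$. Since $H^1(N,\F_p)$ is the direct limit of the $H^1(U,\F_p)$ over open $U\supset N$, they are part of a minimal generating set of some such $U$. As $U$ has at most one relation, they span a subspace of $V(U)$ of dimension at least $t$.
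\end{proof}

The next lemma is an application of Fox's free differential calculus.

\begin{lem}\label{fox}
Let $\Psi\colon\Phi\to\Z_p$ be a homomorphism, and let $g_1,g_2\in\ker\Psi$ be independent in $V(\Phi)$. For all but finitely many $p$-power roots of unity $\zeta$, there is a representation
\[
\Phi\to\mathrm{GL}_2(C),\qquad y\mapsto\begin{pmatrix}\zeta^{\Psi(y)}&b(y)\\0&1\end{pmatrix},
\]
with $(b(g_1),b(g_2))\ne(0,0)$.
\end{lem}

\begin{proof}
Write $\Phi$ as the quotient of the free pro-$p$ group $\mathcal F$ on $x_1,\dots,x_d$ by one relation $r$, possibly trivial. Lift $g_i$ to $\tilde g_i\in\mathcal F$. Let $y\in\mathcal F$ act on $\Z_p[[X]]^d$ by the scalar $(1+X)^{\Psi(y)}$. By freeness there is a continuous cocycle $\partial\colon\mathcal F\to\Z_p[[X]]^d$ sending the $x_i$ to the standard basis. Modulo $X$ it is the abelianization map. So the matrix with rows $\partial\tilde g_1,\partial\tilde g_2$ has a non-zero $2\times2$ minor. By Weierstrass preparation, this minor vanishes at $X=\zeta-1$ for only finitely many $\zeta$.

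For any other $\zeta$, let $\partial_\zeta\colon\mathcal F\to C^d$ be the specialization. Choose a linear form on $C^d$ that kills $\partial_\zeta r$ but not both $\partial_\zeta\tilde g_1$ and $\partial_\zeta\tilde g_2$. Let $b$ be its composite with $\partial_\zeta$. The displayed formula defines a representation of $\mathcal F$ that kills $r$.
\end{proof}

For the rest of this section, consider an extension of pro-$p$ groups and a character
\[
1\to\Phi\to\cG\to\Gamma\to1,\qquad\Gamma\cong\Z_p,\qquad\chi\colon\Gamma\to\Z_p^\times .
\]
The group $\cG/\Phi_n$ acts on $V(\Phi_n)$ by conjugation.

\begin{lem}\label{descent}
Let $P$ be an Artin representation of $\cG$ such that $P\otimes\chi$ embeds in $V(\Phi_n)$.
\begin{enumerate}
\item[(i)] $P\otimes\chi$ is also a quotient of $V(\Phi_n)$.
\item[(ii)] If $\chi=1$, there is an open normal subgroup $\cU\supset\Phi_n$ of $\cG$ such that the dual $P^\vee$ embeds in $\Hom(\cU,C)$.
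\end{enumerate}
\end{lem}

\begin{proof}
The group $\cG/\Phi_n$ has an open central subgroup $Z\cong\Z_p$, which we may take to act trivially on $P$. Let $z$ generate $Z$, and let $\cU$ be the preimage of $Z$ in $\cG$. Then $z-1$ is a $\cG$-endomorphism of $V(\Phi_n)\otimes\chi^{-1}$, so its kernel and cokernel have the same composition factors. Both are representations of the finite group $\cG/\cU$, so they are isomorphic. The kernel contains $P$, which proves (i). For (ii), note that $\cU\cong\Phi_n\rtimes Z$. Hence $\Hom(\cU,C)$ surjects onto the dual of $V(\Phi_n)/(z-1)$, and so onto $P^\vee$. This surjection of representations of $\cG/\cU$ splits.
\end{proof}

Call $g\in\Phi$ \emph{$\chi$-special} if $xgx^{-1}=g^{\chi(x)}$ for some $x\in\cG\setminus\Phi$. Powers and conjugates of $\chi$-special elements are $\chi$-special. A $\chi$-special element remains so in any open subgroup of $\cG$ containing it, since $x$ may be replaced by a power.

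\begin{prop}\label{sequence}
Assume that $\cG$ acts with infinite image on some $V(\Phi_n)$, and that $\Phi$ contains a $\chi$-special element $g\ne1$. Let $1\ne h\in\Phi$. After replacing $\cG$ by a suitable open subgroup, $\Phi$ by its intersection with that subgroup, and $h$ by a power, there are irreducible Artin representations $\sigma_n$ of $\cG$, for all large $n$, such that:
\begin{enumerate}
\item[(i)] $\sigma_n\otimes\chi$ embeds in $V(\Phi_n)$;
\item[(ii)] $\sigma_n$ is induced from a one-dimensional character of an open subgroup containing $\Phi$;
\item[(iii)] $\rank(\sigma_n(h)-1)\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma\in\cG$ lift a generator of $\Gamma$. For $a$ large, replace $\cG,\Phi,h$ by $\Phi_a\langle\gamma\rangle,\Phi_a,h^{p^a}$. By the hypotheses and Lemma~\ref{conjugates}, we can arrange that $\Gamma$ acts on $V(\Phi)$ with infinite image, that $h$ is non-zero in $V(\Phi)$, and that there are $\chi$-special elements $g_1,\dots,g_6$ independent in $V(\Phi)$.

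In $W=\Hom(\Phi,\Q_p)$, the elements with finite $\Gamma$-orbit form a proper subspace $W'$, and those killing $h$ form a proper subspace $W''$. For $i=1,2,3$, let $W_i$ be the annihilator of $\{g_{2i-1},g_{2i}\}$. Any two of the $W_i$ span $W$, so each of $W',W''$ contains at most one of them. After renumbering, $W_1$ is contained in neither, and hence not in their union. We obtain a surjection $\Psi\colon\Phi\to\Z_p$ with infinite $\Gamma$-orbit such that
\[
\Psi(g_1)=\Psi(g_2)=0,\qquad\Psi(h)\ne0 .
\]
Let $\zeta_n$ be a primitive $p^n$-th root of unity, and put $\psi_n=\zeta_n^\Psi$. This is a character of $\Phi/\Phi_n$.

Let $P_n\subset V(\Phi_n)\otimes\chi^{-1}$ be the subspace of vectors with open stabilizer. It is an Artin representation of $\cG$. It contains the class of every $\chi$-special element of $\Phi_n$, because any $x\notin\Phi$ generates an open subgroup of $\cG/\Phi_n$. For large $n$, take $b$ as in Lemma~\ref{fox} with $\zeta=\zeta_n$. The restriction of $b$ to $\Phi_n$ is a homomorphism, and
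\[
b(yuy^{-1})=\psi_n(y)\,b(u)\quad(y\in\Phi,\ u\in\Phi_n),\qquad b(g_i^{p^n})=p^n\,b(g_i)\quad(i=1,2).
\]
So $b$ induces a non-zero $\Phi$-map $P_n\to\psi_n$. Choose an irreducible $\sigma_n\subset P_n$ whose restriction to $\Phi$ contains $\psi_n$. Then (i) holds.

By Clifford theory, $\sigma_n$ is induced from an irreducible representation of the stabilizer of $\psi_n$, on which $\Phi$ acts by the scalars $\psi_n$. The stabilizer is procyclic modulo $\Phi$, so this representation has abelian image and is one-dimensional. This proves (ii). It also shows that $\rank(\sigma_n(h)-1)$ is the number of $\Gamma$-conjugates of $\psi_n$ that are non-trivial on $h$.

The conjugates of $\Psi$ under a small open subgroup of $\Gamma$ are infinite in number and, by continuity, non-zero on $h$. Any finite set of them remains distinct and non-zero on $h$ modulo $p^n$ when $n$ is large. This proves (iii).
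\end{proof}

\section{Logarithms of units}

We use two theorems from transcendence theory. Both are recalled in \cite[\S2]{Ma}.

\medskip\noindent
\textbf{Baker--Brumer} \cite{B}. \emph{If $p$-adic logarithms of algebraic numbers are linearly independent over $\Q$, then they are linearly independent over $\Qb$.}

\medskip\noindent
\textbf{Waldschmidt--Roy} \cite{W}, \cite[Corollary 1]{R}. \emph{Suppose that the entries of an $e\times m$ matrix are $\Qb$-linear combinations of $p$-adic logarithms of algebraic numbers, and that the $em$ entries are linearly independent over $\Qb$. Then the matrix has rank at least $em/(e+m)$.}

\medskip
Let $N/\Q$ be a finite Galois extension with group $G$. Let $\Log\colon E_{N,S}\otimes C\to C$ be the $C$-linear extension of $\log_p$. The elements of $E_{N,S}$ are $p$-adic units, so the kernel of $\log_p$ on $E_{N,S}$ is the torsion subgroup. By Baker--Brumer, $\Log$ is injective on $E_{N,S}\otimes\Qb$.

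For a non-trivial irreducible representation $\rho$ of $G$ over $\Qb$, put $E(\rho)=\Hom_G(\rho,E_{N,S}\otimes\Qb)$. By the unit theorem,
\begin{equation}\label{dirichlet}
\dim E(\rho)=d^+(\rho)+\sum_{q\in S}\dim\rho^{D_q},
\end{equation}
where $D_q$ is a decomposition group at $q$.

\begin{lem}\label{roy}
Let $Y\subset\rho$ be a $\Qb$-subspace of dimension $m>0$, and let $e=\dim E(\rho)$. The pairing
\[
(E(\rho)\otimes_{\Qb}C)\times(Y\otimes_{\Qb}C)\to C,\qquad(\varphi,y)\mapsto\Log\varphi(y),
\]
has left kernel of dimension at most $e^2/(e+m)$ and right kernel of dimension at most $m^2/(e+m)$.
\end{lem}

\begin{proof}
By Schur's lemma, $E(\rho)\otimes\rho\to E_{N,S}\otimes\Qb$ is injective. So the matrix of the pairing in $\Qb$-bases has $\Qb$-independent entries. Its rank is therefore at least $em/(e+m)$.
\end{proof}

For a number field $K$, let $H(K)$ be the space of $f\in\Hom(G_K,C)$ whose restriction to the inertia group at each prime $w\mid p$ is a multiple $a_w(f)\log_p\kappa$ of $\log_p\kappa$. Every $f\in\Hom(G_K,C)$ is unramified outside $p$. As the class number is finite, $f\in H(K)$ is determined by the numbers $a_w(f)$. The reciprocity law gives
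\begin{equation}\label{reciprocity}
\sum_{w\mid p}a_w(f)\log_pN_{K_w/\Q_p}(u)=0\qquad(u\in E_K).
\end{equation}

Let $K/k$ be a finite Galois extension with group $\Delta$, and let $T$ be a set of primes of $k$ above $p$. Let $H_T(K)\subset H(K)$ be the $\Delta$-submodule on which $a_w=0$ for all $w$ not above $T$. For an irreducible representation $\sigma$ of $\Delta$, put
\[
m_T(\sigma)=\sum_{v\in T}\dim\sigma^{\Delta_v},\qquad e(\sigma)=\min_\rho d^+(\rho).
\]
Here $\Delta_v$ is a decomposition group, and $\rho$ runs over the irreducible constituents of $\Ind_{G_k}^{G_\Q}\sigma$.

\begin{prop}\label{mult}
The multiplicity $\nu(\sigma)$ of $\sigma^\vee$ in $H_T(K)$ is at most $m_T(\sigma)$. If $\sigma\ne1$ and $e(\sigma)>0$, then
\[
\nu(\sigma)\le[k:\Q]\,\frac{m_T(\sigma)^2}{e(\sigma)} .
\]
\end{prop}

\begin{proof}
Take $N\supset K$ finite and Galois over $\Q$, and put $G=\Gal(N/\Q)$ and $G'=\Gal(N/k)$. Each $\tau\in G$ gives an embedding $K\to C$, and hence a prime of $K$ above $p$. Let $\beta_w\in\Qb[G]$ be the sum of those $\tau$ that give the prime $w$. Then
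\[
\beta_w\delta^{-1}=\beta_{\delta w}\quad(\delta\in G'),\qquad
\Log(\beta_wu)=\log_pN_{K_w/\Q_p}(N_{N/K}u)\quad(u\in E_N).
\]
Let $B$ be the $\Qb$-span of the $\beta_w$ with $w$ above $T$, and let $B_C$ be their $C$-span. Consider the right ideal
\[
J=\{x\in C[G]:\Log(xu)=0\text{ for all }u\in E_N\otimes C\}.
\]
By \eqref{reciprocity}, the map $f\mapsto\sum_wa_w(f)\beta_w$ embeds $H_T(K)$ in $B_C\cap J$. It carries the action of $\delta\in G'$ to right multiplication by $\delta^{-1}$.

Choose an idempotent $\varepsilon\in\Qb[G']$ with $\Qb[G']\varepsilon\cong\sigma$. Right multiplication by $\varepsilon$ computes the multiplicity of $\sigma^\vee$. Since $B$ is the permutation module on the primes above $T$, we get
\[
\dim B\varepsilon=m_T(\sigma),\qquad\nu(\sigma)\le\dim(B_C\varepsilon\cap J).
\]
This proves the first assertion.

Write $\varepsilon=\varepsilon_1+\dots+\varepsilon_t$ with orthogonal primitive idempotents $\varepsilon_i\in\Qb[G]$. The $\rho_i=\Qb[G]\varepsilon_i$ are the irreducible constituents of $\Ind_{G'}^G\sigma$. Each contains $\sigma$ on restriction to $G'$. Hence $t\le[k:\Q]$, and $\rho_i\ne1$ if $\sigma\ne1$. The map $x\mapsto(x\varepsilon_i)_i$ embeds $B_C\varepsilon\cap J$ in $\bigoplus_i(B_C\varepsilon_i\cap J)$.

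Apply Lemma~\ref{roy} with $S=\emptyset$ to each non-zero $Y=B\varepsilon_i\subset\rho_i$. We have $\dim Y\le m_T(\sigma)$, and $\dim E(\rho_i)\ge e(\sigma)$ by \eqref{dirichlet}. Every element of $E(\rho_i)$ has the form $y\mapsto yu$ with $u\in E_N\otimes\Qb$. So $B_C\varepsilon_i\cap J$ lies in the right kernel of the pairing, and has dimension at most $m_T(\sigma)^2/e(\sigma)$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Put $\cG=\Gal(M/k)$, $\Phi=\Gal(M/k_\infty)$ and $\Gamma=\Gal(k_\infty/k)$. Replacing $\cG$ by an open subgroup amounts to replacing $k$ by a finite extension in $M$, and this preserves the hypotheses. Each inertia group above $p$ in $\cG$ maps isomorphically onto an open subgroup of $\Gamma$. Therefore
\begin{equation}\label{inH}
\Hom(\Gal(M/K),C)\subset H(K)
\end{equation}
for every finite extension $K/k$ in $M$.

\subsection{Complex conjugations}
We need a lower bound for $e(\sigma)$. Call $h\in\Phi\setminus\{1\}$ \emph{admissible} if $M$ is totally real, or if $h$ is the image of an element of $G_k$ that is a product of an even number of complex conjugations in $G_\Q$. Positive powers of an admissible element are admissible. They remain so over any finite extension of $k$ in $M$ that they fix.

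\begin{lem}\label{admissible}
\begin{enumerate}
\item[(i)] If $h$ is admissible, there is an integer $j\ge1$ such that $\rank(\sigma(h)-1)\le j\,e(\sigma)$ for all irreducible Artin representations $\sigma$ of $\cG$.
\item[(ii)] In proving Theorem~\ref{A}(1), we may assume that an admissible element exists.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\rho$ be an irreducible constituent of $\Ind_{G_k}^{G_\Q}\sigma$, so that $\rho|_{G_k}\supset\sigma$. If $M$ is totally real, then $d^+(\rho)=\dim\rho\ge\dim\sigma$, and $j=1$ works. Otherwise let $h$ be the image of $\tilde h=c_1\cdots c_j$ with $j$ even. Then $\rho(\tilde h)=\prod_i(-\rho(c_i))$, and each $-\rho(c_i)-1$ has rank $d^+(\rho)$. Since $\rank(AB-1)\le\rank(A-1)+\rank(B-1)$, we get
\[
\rank(\sigma(h)-1)\le\rank(\rho(\tilde h)-1)\le j\,d^+(\rho).
\]

(ii) Let $R\subset G_\Q$ be the closed subgroup generated by all complex conjugations. Its fixed field is the maximal totally real field $\Q^{\mathrm{tr}}$, which contains $\Q_\infty$. So the image of $R\cap G_k$ in $\cG$ lies in $\Phi$. Suppose that this image is non-trivial. Since $G_k$ is open, some finite product of complex conjugations lies in $G_k$ and has non-trivial image. The square of that image is admissible, as $\Phi$ is torsion-free.

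Otherwise $M\subset k\Q^{\mathrm{tr}}$. Put $k'=k\cap\Q^{\mathrm{tr}}$ and $M'=M\cap\Q^{\mathrm{tr}}$. Then $M'/k'$ is Galois, $M=kM'$, and restriction identifies $\Phi$ with $\Gal(M'/k'_\infty)$. Each inertia or decomposition group for $M/k_\infty$ has finite index in the corresponding group for $M'/k'_\infty$. As $\Phi$ is torsion-free, one is trivial if and only if the other is. So we may replace $M/k$ by the totally real extension $M'/k'$.
\end{proof}

\subsection{The action on homology is infinite}

\begin{prop}\label{infinite}
Suppose that an admissible element $h$ exists. Then $\cG$ acts with infinite image on some $V(\Phi_n)$.
\end{prop}

\begin{proof}
Suppose not. Replacing $k$ by a layer of $k_\infty$, assume that each prime $v\mid p$ of $k$ is totally ramified in $k_\infty$. For each such $v$, choose an inertia group $I_v=\langle\gamma_v\rangle\subset\cG$. Then $\cG=\Phi\rtimes I_v$. Let $T$ be the set of $v$ for which no $\gamma_v^{p^a}$ centralizes an open subgroup of $\Phi$.

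Put $i_n=[\Phi:\Phi_n]$. Apply Lemma~\ref{descent}(ii) to $P=V(\Phi_n)$, and use \eqref{growth} and \eqref{inH}. We obtain a finite Galois extension $K/k$ in $M^{\Phi_n}$ such that
\[
A=\Hom(\Gal(M/K),C)\subset H(K),\qquad\dim A>i_n .
\]
The field $K$ and the group $\Delta=\Gal(K/k)$ depend on $n$. We estimate $\dim H_T(K)$ in two ways as $n\to\infty$.

\emph{Lower bound.} If $v\notin T$, then some $\gamma_v^{p^a}$ has only finitely many conjugates in $\cG$. If $f\in A$ kills the $|\Delta|$-th power of each of them, then $a_w(f)=0$ for all $w\mid v$. The number of these linear conditions is independent of $n$. Hence
\begin{equation}\label{lower}
\dim H_T(K)\ge i_n-O(1).
\end{equation}

\emph{Two orbit counts.} Let $v\in T$, and choose $\Delta_v$ to contain the image of $I_v$. Then $\Delta/\Delta_v$ is a quotient of the $\cG$-set $\cG/\Phi_nI_v$. The latter is $\Phi/\Phi_n$, with $\Phi$ acting by translation and $I_v$ by conjugation. We claim that
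\begin{equation}\label{orbits}
|\langle h\rangle\backslash\Delta/\Delta_v|=o(i_n),\qquad|\Delta_v\backslash\Delta/\Delta_v|=o(i_n).
\end{equation}
The first estimate holds because the order of $h$ in $\Phi/\Phi_n$ tends to infinity. For the second, fix $a$, and let $Z_n/\Phi_n$ be the subgroup of $\Phi/\Phi_n$ fixed by $\gamma_v^{p^a}$. The $Z_n$ decrease, and their intersection is the centralizer of $\gamma_v^{p^a}$ in $\Phi$, which is not open. So $[\Phi:Z_n]\to\infty$. Every $I_v$-orbit outside $Z_n/\Phi_n$ has more than $p^a$ elements. The number of $I_v$-orbits is therefore at most $i_n/[\Phi:Z_n]+i_n/p^a$. Since $a$ is arbitrary, \eqref{orbits} follows.

\emph{Upper bound.} We have $\dim H_T(K)=\sum_\sigma\nu(\sigma)\dim\sigma$, where $\sigma$ runs over the irreducible representations of $\Delta$. If $\dim\sigma^{\langle h\rangle}\ge\frac12\dim\sigma$, the first part of Proposition~\ref{mult} gives
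\[
\nu(\sigma)\dim\sigma\le2\sum_{v\in T}\dim\sigma^{\langle h\rangle}\dim\sigma^{\Delta_v}.
\]
Otherwise $\sigma\ne1$, and $e(\sigma)\ge\dim\sigma/(2j)$ by Lemma~\ref{admissible}(i). The second part of Proposition~\ref{mult} and the Cauchy--Schwarz inequality then give
\[
\nu(\sigma)\dim\sigma\le2j\,[k:\Q]\,|T|\sum_{v\in T}(\dim\sigma^{\Delta_v})^2 .
\]
For subgroups $\Delta',\Delta''$ of $\Delta$ we have $\sum_\sigma\dim\sigma^{\Delta'}\dim\sigma^{\Delta''}=|\Delta'\backslash\Delta/\Delta''|$. Summing over $\sigma$ gives
\[
\dim H_T(K)\le\sum_{v\in T}\Bigl(2\,|\langle h\rangle\backslash\Delta/\Delta_v|+2j\,[k:\Q]\,|T|\,|\Delta_v\backslash\Delta/\Delta_v|\Bigr).
\]
This is $o(i_n)$ by \eqref{orbits}, which contradicts \eqref{lower}.
\end{proof}

\subsection{Proof of part (1)}
By Lemma~\ref{admissible}(ii), we may fix an admissible $h$. Suppose that some decomposition group $D\subset\cG$ above $p$ contains an element $1\ne g\in\Phi$. The corresponding local extension of $k_v$ is the compositum of the cyclotomic $\Z_p$-extension and an unramified extension. Thus $D$ is abelian and $D\not\subset\Phi$. So $g$ is $\chi$-special for $\chi=1$.

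By Proposition~\ref{infinite}, we can apply Proposition~\ref{sequence}. After replacing $k$ by a finite extension in $M$ and $h$ by a power, we obtain representations $\sigma_n$ as in that proposition. From now on $k$, $h$ and the integer $j$ of Lemma~\ref{admissible}(i) are fixed.

Let $T$ be the set of all primes of $k$ above $p$, and let $s$ be the finite number of primes of $k_\infty$ above $p$. The representation $\sigma_n$ is induced from a one-dimensional character of a layer of $k_\infty/k$. By Mackey's formula, $m_T(\sigma_n)\le s$.

By Lemma~\ref{descent}(ii) and \eqref{inH}, $\sigma_n^\vee$ occurs in $H(K)$ for some finite Galois extension $K/k$. For large $n$, Proposition~\ref{mult} and Lemma~\ref{admissible}(i) give
\[
1\le\nu(\sigma_n)\le\frac{j\,[k:\Q]\,s^2}{\rank(\sigma_n(h)-1)} .
\]
The right side tends to $0$, a contradiction. \qed

\subsection{Proof of part (2)}
Let $k$ be totally real. Then $M$ is totally real, since $\cG$ is torsion-free. Write $\kappa=\omega\chi$, where $\omega$ has finite order and $\chi$ takes values in $1+2p\Z_p$. The character $\omega$ is odd, and $\chi$ induces a faithful character of $\Gamma$.

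Suppose that $g\ne1$ generates an inertia group at a prime above $S$. An element $x$ of the corresponding decomposition group in $G_k$ acts on $g$ by $g\mapsto g^{\kappa(x)}$. Taking for $x$ a suitable power of a Frobenius lift, we see that $g$ is $\chi$-special. By Lemma~\ref{conjugates}, $g^{p^n}$ is non-zero in $V(\Phi_n)$ for large $n$. So $\cG$ acts on $V(\Phi_n)$ with infinite image.

Apply Proposition~\ref{sequence} with $h=g$, and enlarge $k$ accordingly. Let $s$ be the finite number of primes of $k_\infty$ above $S$. Choose $n$ with $\dim\sigma_n>s^2$, and put $\theta=\sigma_n\otimes\omega^{-1}$. By Lemma~\ref{descent}(i) there is a $G_k$-equivariant surjection
\[
V(\Phi_n)\to\sigma_n\otimes\chi=\theta(1).
\]
Choose a finite Galois extension $N/\Q$ containing $k(\mu_{2p})$ such that $\theta$ is trivial on $G_N$ and $M^{\Phi_n}\subset N_\infty$. The image of $G_{N_\infty}$ in $\Phi_n$ is open. So we obtain a non-zero $G_k$-equivariant homomorphism
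\[
\xi\colon G_{N_\infty}\to\theta(1)
\]
which is unramified outside $S$.

Let $\cK$ be the space of $G_N$-equivariant homomorphisms $G_{N_\infty}\to C(1)$ that are unramified outside $S$. It is a representation of $\Gal(N/\Q)$, and $\xi$ gives a non-zero $G_k$-map $\theta^\vee\to\cK$. By Frobenius reciprocity, some irreducible constituent $\rho$ of
\[
\Ind_{G_k}^{G_\Q}\theta^\vee=\bigl(\Ind_{G_k}^{G_\Q}\sigma_n^\vee\bigr)\otimes\omega
\]
embeds in $\cK$.

All cohomology of $\Gal(N_\infty/N)$ with coefficients in $C(1)$ vanishes. Inflation-restriction and Kummer theory therefore embed $\cK$ equivariantly in $E_{N,S\cup\{p\}}\otimes C$. Let $w\mid p$ be a prime of $N$. The restriction of an element of $\cK$ to the absolute Galois group of $N_w(\mu_{p^\infty})$ factors through the unramified quotient. The group $G_{N_w}$ acts trivially on that quotient and non-trivially on $C(1)$, so this restriction is zero. By local inflation-restriction, $\cK$ has zero image in
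\[
H^1(N_w,C(1))=\bigl(\varprojlim_a N_w^\times/N_w^{\times p^a}\bigr)\otimes_{\Z_p}C .
\]
Taking valuations and logarithms, we find that $\cK\subset E_{N,S}\otimes C$ and $\Log(\cK)=0$. Hence the embedding $\rho\to\cK$ is a non-zero element of the left kernel in Lemma~\ref{roy}, for $Y=\rho$.

On the other hand, $d^+(\rho)=0$, because $M$ is totally real and $\omega$ is odd. As $\theta^\vee$ is induced from a one-dimensional character of a layer of $k_\infty$, Mackey's formula gives $\sum_{q\in S}\dim\rho^{D_q}\le s$. Thus $\dim E(\rho)\le s$ by \eqref{dirichlet}, while $\dim\rho\ge\dim\sigma_n>s^2$. By Lemma~\ref{roy} the left kernel has dimension less than $1$. This is a contradiction. \qed

\section{Proof of Theorem \ref{B}}

The following lemma is standard; compare \cite{K}.

\begin{lem}\label{frobenius}
Let $F$ be a number field. Suppose that $F$ has more primes above $p$ than archimedean places, or that $F$ is a CM field and some prime of $F^+$ above $p$ splits in $F$. Then some prime above $p$ has infinite decomposition group in $X(F_\infty)$.
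\end{lem}

\begin{proof}
Put $\Gamma=\Gal(F_\infty/F)$ and $\cE(F)=\varprojlim(E_{F_n,\{p\}}\otimes\Z_p)$, the limit being taken under norms. It is classical that $\cE(F)$ is a finitely generated $\Z_p[[\Gamma]]$-module whose rank is the number $r$ of archimedean places of $F$; see \cite{K} and \cite[\S11.3]{NSW}. Each term of a $\Gamma$-invariant element of $\cE(F)$ is infinitely $p$-divisible in $E_{F,\{p\}}\otimes\Z_p$, so $\cE(F)^\Gamma=0$. Hence $\cE(F)_\Gamma\otimes\Q_p$ has dimension $r$.

Taking divisors and ideal classes, and passing to the limit, gives an exact sequence
\[
\cE(F)\to\bigoplus_{w}\Z_p\to X(F_\infty).
\]
Here $w$ runs over the primes of $F_\infty$ above $p$, and the summand at $w$ maps onto the decomposition group of $w$. If all these groups were finite, we would get a surjection
\[
\cE(F)_\Gamma\otimes\Q_p\to\bigoplus_{v}\Q_p,
\]
where $v$ runs over the primes of $F$ above $p$. In the first case this is impossible by dimension. In the CM case, the part of the source fixed by complex conjugation is $\cE(F^+)_\Gamma\otimes\Q_p$, which also has dimension $r$. So complex conjugation acts trivially on the source and non-trivially on the target. This is again impossible.
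\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that the conclusion fails. Then $\cX_S(k_\infty)$ is hyperbolic, so Theorem~\ref{A} applies to $M=\cL_S(k_\infty)$.

In cases (a) and (b), apply Lemma~\ref{frobenius} to the given subfield $F$. It yields an unramified pro-$p$ extension of $F_\infty$ with an infinite decomposition group above $p$. Its compositum with $k$ lies in $M$, and still has an infinite decomposition group over $k_\infty$. This contradicts Theorem~\ref{A}(1).

In case (c), Theorem~\ref{A}(2) gives $\cX_S(k_\infty)=\cX(k_\infty)$. By \eqref{growth}, $X(k_\infty)$ then has $\Z_p$-rank at least $2$, contrary to the hypothesis.

In case (d), the given prime has non-trivial residue degree in the Hilbert $p$-class field $K'$ of $K$. Since it is totally ramified in $K_\infty$, the prime above it has non-trivial residue degree in $K'_\infty/K_\infty$. But $K'_\infty\subset M$, which contradicts Theorem~\ref{A}(1).
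\end{proof}

\section{Proof of Theorem \ref{C}}

Let $p=2$ and $k=\Q(\sqrt{-m})$. Since $\sqrt2\in\Q_\infty$, we may assume that $m$ is odd and squarefree. Suppose that $\Phi=\cX(k_\infty)$ is non-abelian and free. By Theorem~\ref{A}, the primes above $2$ split completely in $\cL(k_\infty)/k_\infty$. We exclude this by means of the transfer, which is also the tool used in \cite{V}.

\emph{Step 1: reduction to one family.} By Theorem~\ref{B}(b), $m\not\equiv7\pmod8$. So $k$ has one prime above $2$, and it is totally ramified in $k_\infty$. The class number of $k$ is even, since otherwise $\Phi=1$ by Iwasawa's theorem. If $m\equiv1\pmod4$, then $m\ge5$ and the prime above $2$ has order $2$ in the class group. This contradicts Theorem~\ref{B}(d). Hence $m\equiv3\pmod8$, and $m$ is composite by genus theory.

Write $m=ab$ with $a,b>1$ and $a\equiv1\pmod4$. Then $K=k(\sqrt a)$ is an unramified quadratic extension of $k$. The group $U=\cX(K_\infty)$ has index $2$ in $\Phi$, so it is non-abelian and free. If $a\equiv5\pmod8$, then $2$ splits in $\Q(\sqrt{-b})\subset K$, which contradicts Theorem~\ref{B}(b) for $K$. Thus $a\equiv1\pmod8$. It follows that the prime above $2$ splits in $K_n/k_n$. Also, the primes above $2$ of $K_n^+=\Q_n(\sqrt a)$ have residue field $\F_2$ and are inert in $K_n$.

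\emph{Step 2: a norm statement.} For a number field $F$, let $E'(F)$ be the unit group of $\mathcal O_F[1/2]$, and let $A'(F)$ be the $2$-part of its class group. Let $\tau$ generate $\Gal(K_n/k_n)$, and write $\mathrm N$ for the norm from $K_n$ to $k_n$. As in Chevalley's theory of ambiguous classes, define
\[
\delta_n\colon A'(K_n)^{\langle\tau\rangle}\to E'(k_n)/\mathrm NE'(K_n),\qquad[\mathfrak a]\mapsto\mathrm Ny\quad\text{if }\mathfrak a^{1-\tau}=(y).
\]
These maps are well defined, kill the classes extended from $k_n$, and commute with the norms between layers.

They are also surjective. Indeed, $K_n/k_n$ is unramified and is split above $2$. So every $u\in E'(k_n)$ is a local norm everywhere, and $u=\mathrm Ny$ for some $y\in K_n^\times$ by Hasse's theorem. The fractional ideal $(y)$ of $\mathcal O_{K_n}[1/2]$ has trivial norm, so it has the form $\mathfrak a^{1-\tau}$. The target of $\delta_n$ is a $2$-group, so the $2$-part of $[\mathfrak a]$ maps to $u$.

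Because the primes above $2$ split completely in $\cL(k_\infty)/k_\infty$, we have $\varprojlim A'(k_n)=\Phi^{\ab}$ and $\varprojlim A'(K_n)=U^{\ab}$. Extension of ideals corresponds to the transfer $\Phi^{\ab}\to U^{\ab}$. All groups at finite level are finite, so in the limit we obtain a surjection
\[
(U^{\ab})^{\langle\tau\rangle}\to\varprojlim E'(k_n)/\mathrm NE'(K_n)
\]
that kills the image of the transfer.

Choose a basis $x,y_1,\dots,y_t$ of $\Phi$ with all $y_i\in U$. Then $U$ has basis $x^2$, $y_i$, $xy_ix^{-1}$. So $(U^{\ab})^{\langle\tau\rangle}$ is generated by $x^2$ and the products $y_i\cdot xy_ix^{-1}$, which are the transfers of $x$ and the $y_i$. Therefore
\begin{equation}\label{norms}
\varprojlim E'(k_n)/\mathrm NE'(K_n)=0 .
\end{equation}

\emph{Step 3: the cyclotomic $2$-unit.} Put $\eta_n=2-2\cos(2\pi/2^{n+2})\in E'(\Q_n)$. These elements are norm-compatible, and $\Q_{n+1}=\Q_n(\sqrt{\eta_n})$. By \eqref{norms}, for every $n$ there is $u\in E'(K_n)$ with $\eta_n=\mathrm Nu$.

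The primes of the CM field $K_n$ above $2$ are stable under complex conjugation. So $u/\bar u$ is a unit all of whose conjugates have absolute value $1$, and hence a root of unity. We have $\sqrt{-1}\notin K_n$, because $K_n/\Q_n$ is unramified above $2$. Thus some odd power $z=u^c$ satisfies $\bar z=\pm z$.

If $\bar z=-z$, then $K_n=K_n^+(z)$ with $z^2\in E'(K_n^+)$, so $K_n/K_n^+$ is unramified at all odd primes. This is false at the primes dividing $b$. Hence $z\in K_n^+$ and $\eta_n^c=N_{K_n^+/\Q_n}(z)$.

Every prime $\mathfrak q$ of $\Q_n$ dividing $a$ ramifies in $K_n^+$. So $\eta_n$ is a square modulo $\mathfrak q$, that is, $\mathfrak q$ splits in $\Q_{n+1}$. This holds for every $n$. Hence the primes dividing $a$ split completely in $\Q_\infty$, which is impossible. \qed

\end{document}
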